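\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of unique continuation through a hyperplane]
{A short proof of unique continuation through a hyperplane for higher order parabolic and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be $\partial_t+(-\Delta_x)^m$ or $i^{-1}\partial_t+(-\Delta_x)^m$ on $\mathbb{R}^{1+n}$. T.~Huang proved unique continuation through the hyperplane $\{x_n=0\}$ for differential inequalities with leading part $P$ and lower order terms of order up to $[\frac{3m}{2}]$. We give a short proof of both of his theorems, for all $m$ and $n$. A Fourier transform in time turns $P$ into a product of $m$ Helmholtz operators, and the required Carleman estimates then follow from one second order commutator and Plancherel's theorem.
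\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m,n\geq1$. We are concerned with the operators
\[
P_p=\partial_t+(-\Delta)^m,\qquad P_s=i^{-1}\partial_t+(-\Delta)^m,
\]
of parabolic and Schr\"odinger type, where $\Delta$ is the Laplacian in $x\in\mathbb{R}^n$. Given $A,B>0$, put $X=\{(t,x)\in\mathbb{R}^{1+n};~|t|<A,\ |x_n|<B\}$, and let $e_n=(0,\dots,0,1)$. Our purpose is to give a simple proof of the two main theorems of Huang \cite{Hu}.

\begin{theorem}\label{thm11}
Assume that $P_pu$ and all $\partial_x^\alpha u$ with $|\alpha|<2m$ belong to $L^2(X)$, and that
\begin{equation}\label{eq11}
|P_pu|\leq C\sum_{|\alpha|\leq[\frac{3m}{2}]}|\partial_x^\alpha u|\quad\text{in }X.
\end{equation}
If $u$ vanishes in $X\cap\{x_n>0\}$, then it vanishes in all of $X$.
\end{theorem}

\begin{theorem}\label{thm12}
Assume that $P_su$ and all $\partial_x^\alpha u$ with $|\alpha|<2m$ belong to $L^2(X)$, and that in $X$
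\begin{equation}\label{eq12}
|P_su|\leq C
\begin{cases}
\sum_{|\alpha|\leq[\frac{3m}{2}]}|\partial_x^\alpha u|,&m\geq3,\\[2pt]
\sum_{|\alpha|\leq2m-2}|\partial_x^\alpha u|+\sum_{|\alpha|=2m-2}|\partial_x^{\alpha+e_n}u|,&m=1,2.
\end{cases}
\end{equation}
If $u$ vanishes in $X\cap\{x_n>0\}$, then it vanishes in all of $X$.
\end{theorem}

Theorem \ref{thm12} is slightly more general than its counterpart in \cite{Hu}, which also requires $\partial_tu$ and the spatial derivatives of order $2m$ to be in $L^2(X)$.

For linear equations with analytic coefficients, uniqueness across $\{x_n=0\}$ is a case of Holmgren's theorem. For bounded coefficients one uses weighted inequalities, following Carleman \cite{C}. Local results for evolution equations, in particular for $m=1$ and for $n=1$, were obtained in this way by Saut and Scheurer \cite{SS} and Isakov \cite{I}. Continuation from a half space with unbounded potentials was proved for $P_s$ by Kenig and Sogge \cite{KS} when $m=1$, and by Huang, Huang and Zheng \cite{HHZ} when $n=1$. More recently, Fu and Gao \cite{FG} derived higher order Carleman estimates in one space dimension by a systematic integration by parts. For Theorems \ref{thm11} and \ref{thm12} with arbitrary $m$ and $n$, the only earlier proof we know is the original one.

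That proof works with the whole operator of order $2m$, conjugated by the exponential of a quadratic function of $(t,x_n)$. It expands the resulting norm by Tr\`eves' identity, freezes the coefficients in a thin slab, bounds the errors by induction, and checks that a sum of squares of three symbols is anisotropically elliptic. The Schr\"odinger case takes a second argument, based on a further inequality derived from Tr\`eves' identity.

None of these steps is needed if the weight does not depend on $t$. A Fourier transform in $t$ then replaces either operator by
\[
(-\Delta)^m-z=(-1)^m(\Delta+\omega_1)\cdots(\Delta+\omega_m),
\]
where the $\omega_j$ are the $m$-th roots of a complex number $z$. In the classical Carleman estimate for $\Delta$, with large parameter $\tau$, an added constant $\omega$ drops out of the commutator. So every factor gains $\tau^{3/2}$, uniformly in $\omega$, and a factor whose root is away from the positive axis also controls all second derivatives. Every root is of this kind for $P_p$, and all but at most one are for $P_s$; this accounts for the difference between \eqref{eq11} and \eqref{eq12}. Time is localized afterwards by a cutoff which costs one power of $\tau$, less than the total gain $\tau^{3m/2}$.

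The ingredients are classical, and our contribution is only to notice that they suffice. Partial Fourier transformation followed by factorization was used for uniqueness problems by Nirenberg \cite{N}. Iterating a second order estimate to reach the order $[\frac{3m}{2}]$ is Protter's idea \cite{P} for elliptic equations; see also Goorjian \cite{G}. Estimates for $\Delta+\omega$ that are uniform in $\omega$ are central in Kenig, Ruiz and Sogge \cite{KRS}, and the splitting over the roots of $z$ is familiar from the study of polyharmonic resolvents, e.g.\ \cite{FSWY}. That a weight in $t$ contributes only a lower order term is a feature of \cite{I} and \cite{Hu}. The quadratic weight in $x_n$ and the rescaling in Section \ref{sec4} are taken from \cite{Hu}. We do not use any result of these papers in the proofs.

Section \ref{sec2} treats a single Helmholtz factor, Section \ref{sec3} multiplies the estimates together, and Section \ref{sec4} deduces the two theorems simultaneously.

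Throughout, $\|\cdot\|$ is the $L^2$ norm on $\mathbb{R}^n$ or on $\mathbb{R}^{1+n}$, and
\[
\phi=\frac{x_n^2}{2},\qquad\|f\|_\tau=\|e^{\tau\phi}f\|,\qquad\Sigma=\{x\in\mathbb{R}^n;~1\leq x_n\leq3\}.
\]
We write $\partial_n=\partial_{x_n}$. The constant implied by $\lesssim$ depends only on $m$ and $n$.

\section{Preliminaries}\label{sec2}

Let $\Gamma=\{\omega\in\mathbb{C}\setminus\{0\};~|\arg\omega|<\frac{\pi}{2m}\}$.

\begin{lemma}\label{lm21}
Let $f\in H^2(\mathbb{R}^n)$ be supported in $\Sigma$, and let $\omega\in\mathbb{C}$ and $\tau\geq1$. Then
\begin{equation}\label{eq21}
\tau^{\frac32-|\alpha|}\|\partial^\alpha f\|_\tau\lesssim\|(\Delta+\omega)f\|_\tau
\end{equation}
for $\alpha\in\{0,e_n\}$. If $\omega\notin\Gamma$, then \eqref{eq21} holds for all $|\alpha|\leq2$.
\end{lemma}

\begin{proof}
Put $v=e^{\tau\phi}f$ and $M=\|(\Delta+\omega)f\|_\tau$. Since $x_n$ is bounded on $\Sigma$, Leibniz' rule gives $\|\partial^\alpha f\|_\tau\lesssim\sum_{\beta\leq\alpha}\tau^{|\alpha|-|\beta|}\|\partial^\beta v\|$. It is therefore enough to prove, in the same two ranges of $\alpha$, that
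\begin{equation}\label{eq22}
\tau^{\frac32-|\alpha|}\|\partial^\alpha v\|\lesssim M.
\end{equation}
We have $e^{\tau\phi}(\Delta+\omega)f=Sv+Kv$, where
\[
S=\Delta+\tau^2x_n^2+\operatorname{Re}\omega,\qquad K=-2\tau x_n\partial_n-\tau+i\operatorname{Im}\omega.
\]
Here $S$ is symmetric, $K$ is skew-symmetric, and $SK-KS=-4\tau\partial_n^2+4\tau^3x_n^2$. Hence
\[
M^2\geq2\operatorname{Re}\langle Sv,Kv\rangle=4\tau\|\partial_nv\|^2+4\tau^3\|x_nv\|^2.
\]
(The equality is an integration by parts for test functions in $\{0<x_n<4\}$, and it extends to $v$ by continuity in $H^2$.) As $x_n\geq1$ on $\Sigma$, this proves \eqref{eq22} for $\alpha\in\{0,e_n\}$.

If $\omega\notin\Gamma$, then $|r-\omega|\geq r\sin\frac{\pi}{2m}$ for all $r\geq0$. For $|\alpha|=2$, Plancherel's theorem and the formulas for $S$ and $K$ thus give
\[
\|\partial^\alpha v\|\leq\|\Delta v\|\lesssim\|(\Delta+\omega)v\|\lesssim M+\tau\|\partial_nv\|+\tau^2\|v\|\lesssim\tau^{\frac12}M.
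\]
The case $|\alpha|=1$ follows from $\|\nabla v\|^2\leq\|\Delta v\|\,\|v\|\lesssim\tau^{-1}M^2$.
\end{proof}

\section{Carleman estimates}\label{sec3}

From now on $P=a\partial_t+(-\Delta)^m$, with $a=1$ for $P_p$ and $a=-i$ for $P_s$.

\begin{lemma}\label{lm31}
Let $w$ be supported in $\mathbb{R}\times\Sigma$, with $w,Pw\in L^2(\mathbb{R}^{1+n})$, and let $\tau\geq1$. Then
\begin{equation}\label{eq31}
\tau^{\frac{3m}{2}-|\alpha|}\|\partial_x^\alpha w\|_\tau\lesssim\|Pw\|_\tau
\end{equation}
whenever $\alpha=\beta$ or $\alpha=\beta+e_n$ with $|\beta|\leq2m-2$. If $P=P_p$, then \eqref{eq31} holds for all $|\alpha|\leq2m$.
\end{lemma}

\begin{proof}
Let a hat denote the Fourier transform in $t$. For almost every $\eta\in\mathbb{R}$, the function $f=\hat w(\eta,\cdot)\in L^2(\mathbb{R}^n)$ is supported in $\Sigma$ and satisfies
\[
((-\Delta)^m+ia\eta)f=\widehat{Pw}(\eta,\cdot)\in L^2(\mathbb{R}^n).
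\]
In particular $f\in H^{2m}(\mathbb{R}^n)$. Fix such an $\eta$, and let $\omega_1,\dots,\omega_m$ be the roots of $\omega^m=-ia\eta$, counted with multiplicity. The map $\omega\mapsto\omega^m$ sends $\Gamma$ bijectively onto the open right half plane, and nonzero roots are simple. So we may number the roots so that $\omega_2,\dots,\omega_m\notin\Gamma$. If $P=P_p$, then $\operatorname{Re}(-ia\eta)=0$, and $\omega_1\notin\Gamma$ as well.

By the assumption on $\alpha$, we can write $\alpha=\alpha^1+\dots+\alpha^m$ with multi-indices $|\alpha^k|\leq2$, where $\alpha^1\in\{0,e_n\}$ if $P=P_s$. Then \eqref{eq21} is available for each pair $(\alpha^k,\omega_k)$. We trade the factors for derivatives one at a time, setting
\[
f_k=\prod_{j\leq k}\partial^{\alpha^j}\prod_{j>k}(\Delta+\omega_j)f,\qquad0\leq k\leq m,
\]
so that $f_0=(-1)^m\widehat{Pw}(\eta,\cdot)$ and $f_m=\partial^\alpha f$. For $1\leq k\leq m$, the function $\prod_{j<k}\partial^{\alpha^j}\prod_{j>k}(\Delta+\omega_j)f$ is in $H^2$ and is supported in $\Sigma$. Applied to it, Lemma \ref{lm21} reads
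\[
\tau^{\frac32-|\alpha^k|}\|f_k\|_\tau\lesssim\|f_{k-1}\|_\tau.
\]
Together these $m$ inequalities give $\tau^{\frac{3m}{2}-|\alpha|}\|\partial_x^\alpha\hat w(\eta,\cdot)\|_\tau\lesssim\|\widehat{Pw}(\eta,\cdot)\|_\tau$, uniformly in $\eta$. Now square and integrate in $\eta$. Since $\phi$ does not depend on $t$, Plancherel's theorem yields \eqref{eq31}.
\end{proof}

\begin{remark}
Although we do not need them, the two estimates of \cite[Section 3]{Hu} follow. The proofs above work equally well in the slab $\frac12\leq x_n\leq\frac32$. For a test function $w$ supported in this slab and in $|t|<1$, apply \eqref{eq31} to $e^{-\tau Nt^2/2}w$. The additional term has order zero and a coefficient of size at most $N\tau$, so for large $\tau$ it is absorbed by the case $\alpha=0$. Replacing $x_n$ by $1+x_n$ gives Huang's weight $-Nt^2/2+x_n+x_n^2/2$, up to a constant. His bound for $\partial_tw$ in the parabolic case comes from $\partial_tw=P_pw-(-\Delta)^mw$.
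\end{remark}

\section{Proofs of Theorem \ref{thm11} and Theorem \ref{thm12}}\label{sec4}

Let $I$ be the set of multi-indices of the derivatives on the right of \eqref{eq11} if $P=P_p$, or of \eqref{eq12} if $P=P_s$. Then $0\in I$, and $|\alpha|\leq\frac{3m}{2}<2m$ for all $\alpha\in I$. Lemma \ref{lm31} covers every $\alpha\in I$, because $[\frac{3m}{2}]\leq2m-2$ when $m\geq3$. Hence there is $C_0=C_0(m,n)$ such that
\begin{equation}\label{eq41}
\sum_{\alpha\in I}\tau^{\frac{3m}{2}-|\alpha|}\|\partial_x^\alpha w\|_\tau\leq C_0\|Pw\|_\tau
\end{equation}
for all $w$ and $\tau$ as in that lemma. We first advance the zero set by one unit when the constant in the differential inequality is small.

\begin{lemma}\label{lm41}
Let $T>0$ and $Y=\{(t,x);~|t|<T,\ x_n>0\}$. Assume that $Pu$ and all $\partial_x^\alpha u$ with $|\alpha|<2m$ belong to $L^2(Y)$, and that
\begin{equation}\label{eq42}
|Pu|\leq\frac{1}{2C_0}\sum_{\alpha\in I}|\partial_x^\alpha u|
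\end{equation}
in $Y$. If $u=0$ for $x_n>3$, then $u=0$ for $x_n>2$.
\end{lemma}

\begin{proof}
Let $U=\chi(x_n)u$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then $PU\in L^2(Y)$, since $[P,\chi]$ involves only spatial derivatives of order less than $2m$. Given $0<T'<T$, take $\psi\in C_c^\infty(-T,T)$ with $0\leq\psi\leq1$ and $\psi=1$ on $[-T',T']$. For $\tau\geq1$ we use the time cutoff
\[
\theta(t)=e^{-3\tau}\big(e^{3\tau\psi(t)}-1\big).
\]
It satisfies $\theta\in C_c^\infty(-T,T)$, $0\leq\theta\leq1$ and $\theta'=3\tau\psi'(\theta+e^{-3\tau})$. Thus \eqref{eq41} applies to $w=\theta U$, extended by zero, and
\[
Pw=\theta PU+3a\tau\psi'w+3a\tau e^{-3\tau}\psi'U.
\]
Where $x_n>2$, \eqref{eq42} gives $|\theta PU|\leq\frac{1}{2C_0}\sum_{\alpha\in I}|\partial_x^\alpha w|$. Where $0<x_n\leq2$, we have $e^{\tau\phi}\leq e^{2\tau}$. Finally, $\tau e^{-3\tau}e^{\tau\phi}\leq\tau e^{3\tau/2}\leq e^{2\tau}$ on the support of $U$. Therefore
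\[
\|Pw\|_\tau\leq\frac{1}{2C_0}\sum_{\alpha\in I}\|\partial_x^\alpha w\|_\tau+C_1\big(\tau\|w\|_\tau+e^{2\tau}\big),
\]
with $C_1$ independent of $\tau$. Insert this in \eqref{eq41}. The sum is finite and $\tau^{\frac{3m}{2}-|\alpha|}\geq1$ for $\alpha\in I$, so the sum is absorbed by half of the left side. Keeping only the term $\alpha=0$, we obtain
\[
\tfrac12\tau^{\frac{3m}{2}}\|w\|_\tau\leq C_0C_1\big(\tau\|w\|_\tau+e^{2\tau}\big).
\]
As $\frac{3m}{2}>1$, it follows that $e^{-2\tau}\|w\|_\tau\to0$ when $\tau\to\infty$. On the set $E=\{|t|<T',\ x_n>2\}$ we have $w=(1-e^{-3\tau})u$ and $e^{\tau\phi}\geq e^{2\tau}$, so
\[
\|u\|_{L^2(E)}\leq2e^{-2\tau}\|w\|_\tau\to0.
\]
Since $T'<T$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm11} and \ref{thm12}]
Extend $u$ by zero to $x_n\geq B$. For $0<\epsilon<1$, the function $u_\epsilon(t,x)=u(\epsilon^{2m}t,\epsilon x)$ is defined for $|t|<\epsilon^{-2m}A$ and $x_n>-B/\epsilon$, vanishes for $x_n>0$, and satisfies
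\[
|Pu_\epsilon|\leq C\sum_{\alpha\in I}\epsilon^{2m-|\alpha|}|\partial_x^\alpha u_\epsilon|\leq C\epsilon\sum_{\alpha\in I}|\partial_x^\alpha u_\epsilon|.
\]
So $u_\epsilon$ satisfies \eqref{eq42} for all small $\epsilon$. If $u_\epsilon=0$ for $x_n>-k$, and $k+3\leq B/\epsilon$, then Lemma \ref{lm41} applied to $u_\epsilon(t,x-(k+3)e_n)$ shows that $u_\epsilon=0$ for $x_n>-k-1$. By induction from $k=0$, we get $u_\epsilon=0$ for $x_n>3-B/\epsilon$. In other words, $u=0$ for $|t|<A$ and $x_n>3\epsilon-B$. Letting $\epsilon\to0$ gives $u=0$ in $X$.
\end{proof}

\end{document}
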